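\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[The weak geometric lemma in the Heisenberg group]{Singular integrals and the weak geometric lemma in the Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}_{\He}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

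\begin{document}

\begin{abstract} Orponen proved that a closed $3$-regular set $E$ in the first Heisenberg group satisfies the weak geometric lemma for vertical $\beta$-numbers, provided that all $3$-dimensional singular integrals with smooth horizontally antisymmetric kernels are bounded on $L^{2}(\calH^{3}|_{E})$. I give a short, self-contained proof. One explicit kernel and Taylor's formula replace the local symmetry condition, the structure theory of symmetric sets, and the compactness argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The relation between singular integrals and the flatness of sets in the first Heisenberg group $\He$ has been clarified considerably over the last decade; for sets of co-dimension $1$, see \cite{CFO,CFO2,O,HJ,Cao}. The model is a theorem of David and Semmes \cite{DS}: an $m$-regular set in $\R^{n}$ is uniformly rectifiable if all $m$-dimensional singular integrals with smooth odd kernels are $L^{2}$-bounded on it. An intermediate step in their proof is the \emph{weak geometric lemma}, which says that the set lies close to a plane in most balls. This note concerns the Heisenberg version of that step, due to Orponen \cite{O}.

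In $\He$, the part of odd kernels is played by the following class. The notation is explained in Section \ref{notation}.

\begin{definition}[Admissible kernels] For $p = (x,y,t)$, put $\bar{p} = (-x,-y,t)$. A scalar or vector valued function $K$ is \emph{horizontally antisymmetric} if $K(\bar{p}) = -K(p)$. An \emph{admissible kernel} is a smooth horizontally antisymmetric function $K \colon \He \setminus \{0\} \to \R$ with
\begin{displaymath} |\nabla_{\He}^{j}K(p)| \leq C(j)\|p\|^{-3 - j}, \qquad p \neq 0, \quad j = 0,1,2,\ldots \end{displaymath}
\end{definition}

Given such a kernel and a measure $\mu$, write
\begin{displaymath} T_{K,\eta}f(p) := \int_{\{q \,:\, d(p,q) > \eta\}} K(q^{-1} \cdot p)f(q) \, d\mu(q), \qquad \eta > 0. \end{displaymath}
The singular integral $T_{K}$ is \emph{bounded on $L^{2}(\mu)$} if $\|T_{K,\eta}f\|_{L^{2}(\mu)} \leq C_{K}\|f\|_{L^{2}(\mu)}$ for all $\eta > 0$ and $f \in L^{1}(\mu) \cap L^{2}(\mu)$. Nothing is assumed about how $C_{K}$ varies with $K$.

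A closed set $E \subset \He$ is \emph{$3$-regular}, with constant $A \geq 1$, if
\begin{equation}\label{regular} A^{-1}r^{3} \leq \calH^{3}(E \cap B(p,r)) \leq Ar^{3}, \qquad p \in E, \quad 0 < r \leq \diam(E). \end{equation}
A \emph{vertical plane} is a set $\W = \ell \times \R$, where $\ell \subset \R^{2}$ is an affine line. The \emph{vertical $\beta$-numbers} of \cite{CFO} measure the distance from $E$ to such planes:
\begin{displaymath} \beta_{E}(p,r) := \inf_{\W} \sup_{q \in E \cap B(p,r)} \frac{\dist(q,\W)}{r}, \qquad p \in E, \quad r > 0. \end{displaymath}
Clearly $\beta_{E} \leq 1$. The result to be proved is \cite[Theorem 1.4]{O}, with the dependence on $\epsilon$ made explicit.

\begin{thm}\label{main} Let $E \subset \He$ be a closed $3$-regular set such that $T_{K}$ is bounded on $L^{2}(\calH^{3}|_{E})$ for every admissible kernel $K$. Then the weak geometric lemma for vertical $\beta$-numbers holds for $E$. More precisely, there is a constant $C$ such that
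\begin{equation}\label{WGL} \int_{0}^{R} \calH^{3}(\{p \in E \cap B(p_{0},R) : \beta_{E}(p,r) \geq \epsilon\}) \, \frac{dr}{r} \leq C\epsilon^{-7}R^{3} \end{equation}
for all $p_{0} \in E$, $R > 0$ and $0 < \epsilon \leq 1$.
\end{thm}

Stronger theorems are known today. The same hypothesis implies the \emph{strong} geometric lemma, a Carleson estimate for the squares of $L^{2}$-averaged $\beta$-numbers; see Hoffman and Jaye \cite{HJ} and the account in \cite[Section 1.2]{Cao}, on which I rely here. A recent preprint of Cao \cite{Cao} reaches that conclusion from the boundedness of the Riesz transform alone, by way of reflectionless tangent measures and a rigidity theorem for a non-local equation. The contribution of this note is therefore the proof, rather than the statement.

\subsection{A kernel with positive divergence} The argument in \cite{O} begins by deducing square function estimates from the hypothesis. These are applied to a family of bump functions, growing with the desired accuracy, to obtain a local symmetry condition. A compactness argument then leads to exactly symmetric sets. Finally, such sets are shown to lie in vertical planes, by generating lattices in their projections and lifting loops back to $\He$.

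Only the first of these steps is kept below, and it is needed for just one function $\Psi \colon \He \to \R^{2}$, which depends only on $A$. Let $G_{s}$ be the convolution of $\calH^{3}|_{E}$ with $\Psi$ at scale $s$. The square function estimate says that $G_{s}$ is usually small on $E$. On the other hand, $\Psi$ can be chosen so that the horizontal divergence of $G_{s}$ is at least a constant times $1/s$ at \emph{every} point of $E$. This is possible because $E$ has dimension $3$, while $\He$ has dimension $4$. So $E$ is usually close to the zero set of a smooth function with non-vanishing horizontal gradient. At scales much smaller than $s$, such a zero set looks like a vertical plane.

The idea of reading flatness from the Taylor expansion of a smoothed measure comes from the Euclidean theory. It appears in the work of Mattila and Preiss \cite{MP}, and was developed in \cite{T,RT,MV,JNT}. The closest precedent for Proposition \ref{plane} that I know is in Tolsa's paper \cite{T}, where distances to an $m$-plane are estimated by expanding the kernel $x/(|x|^{2} + s^{2})^{(m + 1)/2}$. The vector field used in its place here is classical too: it is a multiple of the horizontal gradient of the Jerison--Lee extremal function \cite{JL}. The random sign argument in Section \ref{SIO} is that of David and Semmes \cite[Section 3]{DS}, also used in \cite{O}. No result from these papers is assumed.

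\subsection{Notation}\label{notation} Points of $\He = \R^{3}$ are written $p = (z,t)$, with $z = (x,y)$. The product, the norm and the dilations are
\begin{displaymath} (z,t) \cdot (z',t') = (z + z', t + t' + \tfrac{1}{2}(xy' - yx')), \end{displaymath}
\begin{displaymath} \|(z,t)\| = (|z|^{4} + 16t^{2})^{1/4}, \qquad \delta_{r}(z,t) = (rz,r^{2}t). \end{displaymath}
Distances, open balls $B(p,r)$ and the Hausdorff measure $\calH^{3}$ refer to the metric $d(p,q) = \|q^{-1} \cdot p\|$. The vector fields
\begin{displaymath} X = \partial_{x} - \tfrac{y}{2}\partial_{t} \quad \text{and} \quad Y = \partial_{y} + \tfrac{x}{2}\partial_{t} \end{displaymath}
commute with left translations. Put $\nabla_{\He}f = (Xf,Yf)$ and $\dv (f_{1},f_{2}) = Xf_{1} + Yf_{2}$, and let $\nabla_{\He}^{j}f$ list all $j$-fold derivatives of $f$ along $X$ and $Y$. Note that $\nabla_{\He}(f \circ \delta_{r}) = r(\nabla_{\He}f) \circ \delta_{r}$. For a function $\psi$ on $\He$, set $\psi_{s} := s^{-3}\psi \circ \delta_{1/s}$.

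Throughout, $E$ is a closed $3$-regular set with constant $A$, and $\mu := \calH^{3}|_{E}$. I assume $\diam(E) > 0$, since otherwise $\mu = 0$. Any set $E \cap B(p,r)$ is covered by boundedly many balls of radius $\min\{r,\diam(E)\}$ centred on $E$. Hence
\begin{equation}\label{upper} \mu(B(p,r)) \leq A'r^{3}, \qquad p \in \He, \quad r > 0, \end{equation}
where $A'$ is an absolute multiple of $A$. The constants implicit in $\lesssim$ depend only on $A$, and on any parameters shown as subscripts.

\section{The structure of smoothed $3$-regular measures in $\He$}

\subsection{Construction of the kernel} The starting point is a calculation.

\begin{lemma}\label{field} There is a smooth horizontally antisymmetric map $V \colon \He \to \R^{2}$ such that $|V(p)| \leq \|p\|^{-3}$ for $p \neq 0$, and $\dv V \geq \tfrac{1}{4}\one_{B(0,1)}$ on all of $\He$. \end{lemma}

\begin{proof} Write $u = 1 + |z|^{2}$, and define
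\begin{displaymath} N := u^{2} + 16t^{2}, \qquad P := (xu - 4yt, \, yu + 4xt), \qquad V := N^{-3/2}P. \end{displaymath}
Replacing $z$ by $-z$ preserves $N$ and changes the sign of $P$, so $V$ is horizontally antisymmetric. Directly from the definitions,
\begin{displaymath} \nabla_{\He}N = 4P, \qquad |P|^{2} = |z|^{2}N, \qquad \dv P = 2u + 4|z|^{2} = 2 + 6|z|^{2}. \end{displaymath}
Thus $|V| = |z|/N$, and
\begin{displaymath} \dv V = N^{-3/2}(2 + 6|z|^{2}) - 6N^{-5/2}|P|^{2} = 2N^{-3/2} > 0. \end{displaymath}
It remains to note that $|z| \leq \|p\|$, and that $N = 1 + 2|z|^{2} + \|p\|^{4}$ is at least $\|p\|^{4}$ everywhere and at most $4$ on $B(0,1)$. \end{proof}

Next, $V$ is cut off far from the origin. Fix a smooth function $\chi \colon \He \to [0,1]$ which equals $1$ on $B(0,1)$, has compact support in $B(0,2)$, and satisfies $\chi(\bar{p}) = \chi(p)$. Put $\kappa := \sup |\nabla_{\He}\chi|$ and $L := 1 + 64\kappa AA'$, and define
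\begin{equation}\label{defG} \Psi := (\chi \circ \delta_{1/L})V, \qquad G_{s}(p) := \int \Psi_{s}(q^{-1} \cdot p) \, d\mu(q), \quad s > 0. \end{equation}
The map $\Psi$ is smooth, horizontally antisymmetric, and compactly supported in $B(0,2L)$. The horizontal gradient of $\chi \circ \delta_{1/L}$ has length at most $\kappa/L$, and it vanishes outside the annulus $B(0,2L) \setminus B(0,L)$. On that annulus $|V| \leq L^{-3}$. So the product rule gives
\begin{equation}\label{divPsi} \dv \Psi \geq \tfrac{1}{4}\one_{B(0,1)} - \kappa L^{-4}\one_{B(0,2L)}. \end{equation}

\subsection{Finding a vertical plane} The next proposition contains all the geometry in the proof. It holds for every closed $3$-regular set.

\begin{proposition}\label{plane} There is a constant $C_{0} = C_{0}(A) \geq 1$ with the following property. For every $p \in E$ and $0 < s \leq \diam(E)$, there is a vertical plane $\W$ such that
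\begin{equation}\label{planeIneq} \dist(w,\W) \leq C_{0}\left(s|G_{s}(w)| + \frac{d(p,w)^{2}}{s}\right), \qquad w \in B(p,s). \end{equation}
\end{proposition}

\begin{proof} The statement is invariant under left translations and dilations, so assume that $p = 0$ and $s = 1$. Differentiate under the integral sign, using the left invariance of $X$ and $Y$. Since $\|q^{-1}\| = \|q\|$, the estimates \eqref{divPsi}, \eqref{regular} and \eqref{upper} yield
\begin{displaymath} \dv G_{1}(0) = \int (\dv \Psi)(q^{-1}) \, d\mu(q) \geq \frac{1}{4A} - \frac{\kappa A'(2L)^{3}}{L^{4}} \geq \frac{1}{8A}. \end{displaymath}
At the origin, $X = \partial_{x}$ and $Y = \partial_{y}$. Hence one of the two components of $G_{1}$, call it $g$, satisfies
\begin{displaymath} |v| \geq \frac{1}{16A}, \qquad \text{where } v := (\partial_{x}g(0),\partial_{y}g(0)). \end{displaymath}
Let $\W$ be the vertical plane $\{(z,t) : g(0) + \langle v,z \rangle = 0\}$.

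For $w \in B(0,1)$, only the points $q \in B(0,2L + 1)$ contribute to $G_{1}(w)$, and $\Psi(q^{-1} \cdot w)$ is a smooth function of $(q,w)$ determined by $A$. By \eqref{upper}, the Euclidean partial derivatives of $g$ of orders $1$ and $2$ therefore have size $\lesssim 1$ on the convex set $B(0,1)$. The ordinary Taylor formula in $\R^{3}$ now gives
\begin{equation}\label{taylor} |g(w) - g(0) - \langle v,z \rangle| \lesssim |z|^{2} + |t| \lesssim \|w\|^{2}, \qquad w = (z,t) \in B(0,1). \end{equation}
Finally, if $h := -(g(0) + \langle v,z \rangle)v/|v|^{2}$, then the point $w \cdot (h,0)$ lies on $\W$, at distance $|h|$ from $w$. By \eqref{taylor},
\begin{displaymath} \dist(w,\W) \leq \frac{|g(0) + \langle v,z \rangle|}{|v|} \lesssim |G_{1}(w)| + \|w\|^{2}, \end{displaymath}
which is \eqref{planeIneq}. \end{proof}

\section{The square function estimate and the weak geometric lemma}

By Proposition \ref{plane}, a large $\beta$-number forces $G_{s}$ to be large on a definite part of $E$. Counting such occurrences gives the following.

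\begin{proposition}\label{SFtoWGL} Suppose that, for some constant $C_{1} \geq 1$, the functions in \eqref{defG} satisfy
\begin{equation}\label{SF} \sum_{2^{k} \leq R} \int_{B(p_{0},R)} |G_{2^{k}}|^{2} \, d\mu \leq C_{1}R^{3}, \qquad p_{0} \in E, \quad R > 0. \end{equation}
Then \eqref{WGL} holds with $C \lesssim C_{1}$.
\end{proposition}

\begin{proof} Fix $p_{0} \in E$, $R > 0$ and $0 < \epsilon \leq 1$. Put $M := 16C_{0}/\epsilon$ and $\rho := \min\{R,\diam(E)\}$. For $0 < r \leq R$, let
\begin{displaymath} E_{r} := \{p \in E \cap B(p_{0},R) : \beta_{E}(p,r) \geq \epsilon\} \subset B(p_{0},2\rho). \end{displaymath}
Since $\beta_{E}(p,r) \leq \diam(E)/r$, the set $E_{r}$ is empty unless $r \leq \rho/\epsilon$. By \eqref{upper}, the radii between $\rho/(2M)$ and $\rho/\epsilon$ contribute $\lesssim \rho^{3}\log(2M/\epsilon) \lesssim \epsilon^{-7}R^{3}$ to the integral in \eqref{WGL}.

Now let $r \leq \rho/(2M)$, and let $s = s(r)$ be the integer power of $2$ with $Mr \leq s < 2Mr$. Then $2r \leq s \leq \rho$. Take $p \in E_{r}$, and let $\W$ be the plane given by Proposition \ref{plane} for $p$ and $s$. As $\beta_{E}(p,r) \geq \epsilon$, some point $q \in E \cap B(p,r)$ has $\dist(q,\W) \geq 3\epsilon r/4$. For every $w \in B(q,\epsilon r/4) \subset B(p,2r)$, it follows that
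\begin{displaymath} \frac{\epsilon r}{2} \leq \dist(w,\W) \leq C_{0}s|G_{s}(w)| + \frac{4C_{0}r^{2}}{s} \leq 2C_{0}Mr|G_{s}(w)| + \frac{\epsilon r}{4}. \end{displaymath}
Thus $|G_{s}| \gtrsim \epsilon^{2}$ on $B(q,\epsilon r/4)$. This ball has $\mu$-measure $\gtrsim \epsilon^{3}r^{3}$ by \eqref{regular}, so
\begin{displaymath} \epsilon^{7}r^{3} \lesssim \int_{B(p,2r)} |G_{s}|^{2} \, d\mu, \qquad p \in E_{r}. \end{displaymath}
Integrate this over $p \in E_{r}$. By Fubini's theorem and \eqref{upper},
\begin{displaymath} \epsilon^{7}\mu(E_{r}) \lesssim \int_{B(p_{0},3\rho)} |G_{s}(w)|^{2} \, \frac{\mu(B(w,2r))}{r^{3}} \, d\mu(w) \lesssim \int_{B(p_{0},3\rho)} |G_{s}|^{2} \, d\mu. \end{displaymath}
For each $k$, the radii with $s(r) = 2^{k}$ have $dr/r$-measure at most $\log 2$. Therefore \eqref{SF} gives
\begin{displaymath} \int_{0}^{\rho/(2M)} \mu(E_{r}) \, \frac{dr}{r} \lesssim \epsilon^{-7} \sum_{2^{k} \leq \rho} \int_{B(p_{0},3\rho)} |G_{2^{k}}|^{2} \, d\mu \lesssim C_{1}\epsilon^{-7}R^{3}, \end{displaymath}
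and \eqref{WGL} follows. \end{proof}

\section{Bounded singular integrals control the square function}\label{SIO}

The last step is the standard one from \cite[Section 3]{DS}. It is written out in full, because the version in \cite{O} concerns functions supported away from the origin, and $\Psi$ is not of that kind.

\begin{proposition}\label{SIOtoSF} If $T_{K}$ is bounded on $L^{2}(\mu)$ for every admissible kernel $K$, then \eqref{SF} holds for some constant $C_{1}$. \end{proposition}

\begin{proof} Let $\psi$ be one of the two components of $\Psi$. For a real sequence $a \in \ell^{\infty}(\Z)$, define
\begin{displaymath} K_{a} := \sum_{k \in \Z} a_{k}\psi_{2^{k}} \qquad \text{on } \He \setminus \{0\}. \end{displaymath}
Locally, only finitely many terms with $k < 0$ are non-zero. For $k \geq 0$, each Euclidean partial derivative of $\psi_{2^{k}}$ is $O(2^{-3k})$. So $K_{a}$ is smooth. It is horizontally antisymmetric, and
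\begin{equation}\label{kernelBound} |\nabla_{\He}^{j}K_{a}(p)| \lesssim_{j} \|a\|_{\infty} \sum_{2^{k} > \|p\|/(2L)} 2^{-k(3 + j)} \lesssim_{j} \|a\|_{\infty}\|p\|^{-3 - j}. \end{equation}
Thus $K_{a}$ is admissible.

For each $\eta > 0$ and each ball $B$ centred on $E$, consider the linear map
\begin{displaymath} \ell^{\infty}(\Z) \to L^{2}(\mu), \qquad a \mapsto \mu(B)^{-1/2} \, \one_{B} \, T_{K_{a},\eta}\one_{B}. \end{displaymath}
Each of these maps is bounded, by \eqref{kernelBound} with $j = 0$. For fixed $a$, the hypothesis bounds their values independently of $\eta$ and $B$. By the uniform boundedness principle, there is a constant $C_{2}$, independent of $a$, $\eta$ and $B$, such that
\begin{displaymath} \int_{B} |T_{K_{a},\eta}\one_{B}|^{2} \, d\mu \leq C_{2}\|a\|_{\infty}^{2}\mu(B). \end{displaymath}

Let $F \subset \Z$ be finite, and take $a_{k} = \pm 1$ for $k \in F$ and $a_{k} = 0$ otherwise. Then $K_{a}$ is bounded. Since $\mu$ has no atoms, dominated convergence as $\eta \to 0$ gives
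\begin{displaymath} \int_{B} \Big| \sum_{k \in F} a_{k} \int_{B} \psi_{2^{k}}(q^{-1} \cdot p) \, d\mu(q) \Big|^{2} \, d\mu(p) \leq C_{2}\mu(B). \end{displaymath}
Averaging over all choices of signs removes the cross terms. Letting $F$ increase to $\Z$, one obtains
\begin{displaymath} \sum_{k \in \Z} \int_{B} \Big| \int_{B} \psi_{2^{k}}(q^{-1} \cdot p) \, d\mu(q) \Big|^{2} \, d\mu(p) \leq C_{2}\mu(B). \end{displaymath}
Apply this with $B = B(p_{0},3LR)$, so that $\mu(B) \lesssim R^{3}$. If $p \in B(p_{0},R)$ and $2^{k} \leq R$, then $q \mapsto \psi_{2^{k}}(q^{-1} \cdot p)$ vanishes outside $B$, and the inner integral is the corresponding component of $G_{2^{k}}(p)$. Adding the estimates for the two components proves \eqref{SF}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Proposition \ref{SIOtoSF} gives \eqref{SF}, and Proposition \ref{SFtoWGL} turns it into \eqref{WGL}. \end{proof}

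\end{document}
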